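\documentclass[a4paper,nofootinbib,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb,slashed}

\newcommand{\tVl}{\tilde V_L}
\newcommand{\tVr}{\tilde V_R}
\newcommand{\tgl}{\tilde g_L}
\newcommand{\tgr}{\tilde g_R}
\newcommand{\al}{\alpha_\ell}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Constraints on the on-shell $Wtb$ vertex from top pair spin correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine the $t\bar t$ spin correlation measured by CMS with the $W$ helicity fractions from ATLAS and CMS to constrain the general complex $Wtb$ vertex, with all couplings free and no model for single top production. The combination is done analytically, by means of an exact sum rule for the lepton spin analysing power. At 95\% CL we find $|V_R/V_L| \leq 0.34$, $|g_L/V_L| \leq 0.22$ and, including an ATLAS limit on the imaginary part, $-0.05 \leq \RE g_R/V_L \leq 0.03$. These improve the best previous limits that do not depend on the single top production mechanism, by a factor of 3.6 in the last case. They remain weaker than those from recent effective theory fits, which do depend on it.
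\end{abstract}

\maketitle

\section{Introduction}

The LHC Run 2 data have brought the tests of the top quark charged current to the percent level. The usual strategy, first applied to LHC measurements in Ref.~\cite{ACO}, is to remove the degeneracies of top decay observables with the help of single top production. In that work two real couplings were varied at a time. Later fits have allowed for complex couplings~\cite{Deliot}, and the most precise direct limits now come from the effective theory analyses of ATLAS~\cite{ATLAS4} and CMS~\cite{CMSEFT}. All these results assume that the couplings seen in the decay also govern the production, at very different momentum transfer, and that at most a restricted set of contact interactions is present. To our knowledge, the best simultaneous limits free of this hypothesis are still those from the triple-differential decay distribution measured by ATLAS at 8 TeV~\cite{ATLAS3}, where the top polarisation is a free parameter. In this note we improve them, by showing that the $t\bar t$ spin correlation can take over the role usually played by the single top cross section.

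We parameterise the vertex as~\cite{Kane,JAAS}
\begin{eqnarray}
\mathcal{L}_{Wtb} & = & - \frac{g}{\sqrt 2} \bar b \, \gamma^{\mu} \left( V_L P_L + V_R P_R \right) t\; W_\mu^- \nonumber \\
& & - \frac{g}{\sqrt 2} \bar b \, \frac{i \sigma^{\mu \nu} q_\nu}{M_W} \left( g_L P_L + g_R P_R \right) t\; W_\mu^- + \mathrm{H.c.} \,, \notag \\
\label{ec:lagr}
\end{eqnarray}
where $q = p_t - p_b$. In the Standard Model (SM) only $V_L \simeq 1$ is present at the tree level. Since $t \to Wb$ has four helicity amplitudes, Eq.~(\ref{ec:lagr}) is completely general for on-shell particles, and the four complex couplings can be regarded as the values of arbitrary form factors at $q^2 = M_W^2$.

It is well known that the helicity fractions have a flat direction, $M_W V_R \simeq m_t g_L$~\cite{ABEM}. The spin analysing power $\al$ of the charged lepton was calculated for a general vertex in Refs.~\cite{ACCOV,AB}. To first order in $m_b$, the sum rule given below is a rearrangement of those expressions, and the absence of a term linear in $g_R$ is the decoupling theorem of Ref.~\cite{dec}. Spin correlations were proposed as a probe of anomalous couplings in Ref.~\cite{ACCOV}, the effect of the flat direction on dilepton distributions was studied in Ref.~\cite{azim}, and positivity of the decay distribution was used to bound $\IM g_R$ in Ref.~\cite{FGK}. More often the argument is run in the opposite direction, with single top data used to bound $\al$~\cite{AB,AH,Lamba}. What we add is a compact form of $\al$ valid for any $m_b$, the proof that it closes all the flat directions of the helicity fractions, and the limits that follow from existing data.

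\section{Collider observables for the on-shell $Wtb$ vertex}

\subsection{Top decay}

We work in the top rest frame, with the $W$ momentum, of modulus $p$, along the $z$ axis, and define
\begin{align}
& y = \frac{M_W}{E_W + p} \,, && \delta = \frac{m_b}{E_b + p} \,, \notag \\
& \rho = 1-y^2 \,, && d = \delta \, y \,.
\end{align}
For $m_t = 172.5$ GeV, $M_W = 80.4$ GeV and $m_b = 4.8$ GeV one has $y = 0.46655$, $\rho = 0.78233$ and $d = 0.0166$.

In the chiral representation the top spinor $u_t$ has equal left- and right-handed components. For a $b$ quark of helicity $-1/2$ these components are in the ratio $1:\delta$, and for helicity $+1/2$ in the ratio $\delta:1$. If the top spin along $z$ is $\pm 1/2$, the two components of $\slashed{q} u_t$ are $M_W y^{\pm 1}$ and $M_W y^{\mp 1}$ times those of $u_t$. Since $i \sigma^{\mu\nu} \varepsilon^*_\mu q_\nu = - \slashed{\varepsilon}^* \slashed{q}$, the only effect of the tensor couplings is then to replace $V_L$ and $V_R$ by
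\begin{equation}
L_\pm = V_L - y^{\pm 1} g_R \,, \quad R_\pm = V_R - y^{\mp 1} g_L \,.
\end{equation}
Between left-handed components $\slashed{\varepsilon}^*$ acts as $\mathrm{diag}(1/y,-y)$ for $W$ helicity zero, and as $\mp \sqrt 2 \, \sigma_\mp$ for helicity $\pm 1$, with $\sigma_\pm = (\sigma_1 \pm i \sigma_2)/2$. Between right-handed ones it acts as $\mathrm{diag}(-y,1/y)$ and $\pm \sqrt 2 \, \sigma_\mp$. Up to a common factor, the amplitudes $A_{\lambda_W \lambda_b}$ are therefore
\begin{align}
A_{0-} & = L_+ - \delta y^2 R_+ = \tVl - y \tgr \,, \notag \\
A_{--} & = \sqrt 2 \, y (L_- - \delta R_-) = \sqrt 2 \, (y \tVl - \tgr) \,, \notag \\
A_{0+} & = R_- - \delta y^2 L_- = \tVr - y \tgl \,, \notag \\
A_{++} & = \sqrt 2 \, y (R_+ - \delta L_+) = \sqrt 2 \, (y \tVr - \tgl) \,,
\label{ec:amp}
\end{align}
where
\begin{align}
& \tVl = V_L + d \, g_L \,, && \tgl = g_L + d \, V_L \,, \notag \\
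& \tVr = V_R + d \, g_R \,, && \tgr = g_R + d \, V_R \,.
\label{ec:tilde}
\end{align}
The $b$ mass has thus been absorbed, with no approximation, into $y$ and a redefinition of the couplings.

As only ratios of couplings will be constrained, we rescale them so that $\sum |A|^2 = 1$. The helicity fractions are then $F_- = |A_{--}|^2$, $F_+ = |A_{++}|^2$ and $F_0 = |A_{0-}|^2 + |A_{0+}|^2$. In the SM, Eqs.~(\ref{ec:amp}) give $F_0 = 0.696$ and $F_+ = 3.8 \times 10^{-4}$, in agreement with Ref.~\cite{ACO}. Evaluating $F_0 - (F_+ + F_-)/2$ one finds the identity
\begin{align}
|\tVl|^2 & = K - |\tVr|^2 + |\tgl|^2 + |\tgr|^2 \,, \notag \\
K & \equiv \left[ 1 - \tfrac{3}{2} (F_+ + F_-) \right] / \rho \,.
\label{ec:K}
\end{align}

The combination of ATLAS and CMS measurements at 8 TeV gives~\cite{Wh8}\footnote{One of its four inputs, the least precise, uses single top topologies. The distribution measured there does not depend on the top polarisation.}
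\begin{align}
& F_0 = 0.693 \pm 0.014 \,, \quad F_- = 0.315 \pm 0.011 \,, \notag \\
& F_+ = -0.008 \pm 0.007 \,,
\end{align}
and the ATLAS measurement at 13 TeV is~\cite{Wh13}
\begin{align}
& F_0 = 0.684 \pm 0.005\;\text{(stat)} \pm 0.014\;\text{(syst)} \,, \notag \\
& F_- = 0.318 \pm 0.003\;\text{(stat)} \pm 0.008\;\text{(syst)} \,, \notag \\
& F_+ = -0.002 \pm 0.002\;\text{(stat)} \pm 0.014\;\text{(syst)} \,.
\end{align}
Because the fractions add up to one, these uncertainties imply correlations of $0.17$ and $-0.22$ between $F_-$ and $F_+$, respectively. Taking the two results as independent, their weighted average is $F_- = 0.3174 \pm 0.0066$, $F_+ = -0.0066 \pm 0.0062$, with a correlation of $0.02$ that we drop.

QCD corrections matter at this precision. For $m_t = 172.8$ GeV they shift the SM values from $F_- = 0.3024$, $F_+ = 0.0004$ to $F_- = 0.311 \pm 0.005$, $F_+ = 0.0017$~\cite{CKP}. Subtracting these shifts and including their uncertainty, the values to be compared with Eqs.~(\ref{ec:amp}) are
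\begin{align}
& F_- = 0.3088 \pm 0.0083 \,, \notag \\
& F_+ = -0.0079 \pm 0.0062 \,.
\label{ec:F}
\end{align}

\subsection{Top pair production}

Let $\varphi$ be the angle between the two charged leptons in a dilepton event, each taken in the rest frame of its parent quark. Its distribution is $(1 - D \cos \varphi)/2$. The coefficient $D$ is the product of a factor fixed by the production and the two spin analysing powers~\cite{BHS}. These are equal and opposite for $t$ and $\bar t$, so that $D = \al^2 D_\text{SM}$. The CMS measurement at 13 TeV is $D = -0.237 \pm 0.011$~\cite{CMSll}, and the next-to-leading order prediction is $D_\text{SM} = -0.243$~\cite{BHS}. The ratio quoted by CMS, which includes the theoretical uncertainty, is
\begin{equation}
\al^2 = 0.97 \pm 0.05 \,.
\label{ec:D}
\end{equation}

To relate $\al$ to the couplings, let $\theta^*$ be the polar angle of the lepton in the $W$ rest frame, and put $s = \sin (\theta^*/2)$, $c = \cos(\theta^*/2)$ and $u = s^2$. We choose the $x$ axis so that the lepton azimuth vanishes. The $W$ decay amplitudes are then $c^2$, $\sqrt 2 \, s c$ and $s^2$ for helicities $+1$, $0$ and $-1$. For a top spin state $(\psi_+,\psi_-)$, Eqs.~(\ref{ec:amp}) give the full amplitudes for the two $b$ helicities,
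\begin{align}
\mathcal{M}_- & = \sqrt 2 \, s \, ( \tVl \Lambda - \tgr \Lambda' ) \,, \notag \\
\mathcal{M}_+ & = \sqrt 2 \, c \, ( \tVr \Lambda' - \tgl \Lambda ) \,,
\label{ec:M}
\end{align}
with $\Lambda = c \, \psi_+ + y s \, \psi_-$ and $\Lambda' = y c \, \psi_+ + s \, \psi_-$.

In the top rest frame the lepton polar angle satisfies $\tan (\theta/2) = y s/c$. The state with spin opposite to the lepton momentum is thus $(-ys,c)/\sqrt{1-\rho u}$. For this state $\Lambda = 0$ and $\Lambda' = \rho s c/\sqrt{1-\rho u}$, so the rate is
\begin{equation}
W_\downarrow = \frac{2 \rho^2 u (1-u)}{1-\rho u} \left[ (1-u) |\tVr|^2 + u |\tgr|^2 \right] \,.
\label{ec:down}
\end{equation}
The rate summed over the two top spin states is
\begin{equation}
W = (1-u)^2 F_+ + 2u(1-u) F_0 + u^2 F_- \,,
\end{equation}
whose integral over $0 \leq u \leq 1$ is $1/3$. The phase space is $du$ times the invariant measure on the orientations of the event, and the lepton distribution about the top spin is proportional to $1 + \al \cos \theta_\ell$. Hence $(1-\al)/2 = 3 \int_0^1 W_\downarrow \, du$, that is,
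\begin{equation}
1 - \al = c_V |\tVr|^2 + c_g |\tgr|^2 \,,
\label{ec:sum}
\end{equation}
where, with $z = y^2$,
\begin{align}
c_V & = \frac{2 (1 - 6z + 3z^2 + 2z^3 - 6 z^2 \log z)}{(1-z)^2} = 0.948 \,, \notag \\
c_g & = \frac{2 (2 + 3z - 6z^2 + z^3 + 6 z \log z)}{(1-z)^2} = 1.267 \,.
\end{align}

Both terms in Eq.~(\ref{ec:sum}) are non-negative, so no cancellation is possible, whatever the phases. The coupling $\tgl$, absent from the sum rule, is controlled by the last of Eqs.~(\ref{ec:amp}),
\begin{equation}
|\tgl| \leq y |\tVr| + \sqrt{F_+/2} \,.
\label{ec:gl}
\end{equation}
The two observables $\al$ and $F_+$ therefore bound three complex couplings at once.

The sign of $\al$, which is not measured by $D$, poses no problem. From Eqs.~(\ref{ec:amp}),
\begin{align}
\rho \tgr & = y A_{0-} - A_{--}/\sqrt 2 \,, \notag \\
\rho \tVr & = A_{0+} - y A_{++}/\sqrt 2 \,.
\label{ec:inv}
\end{align}
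By the Cauchy--Schwarz inequality, $1-\al$ cannot exceed the larger of $c_g (z+1/2)/\rho^2 = 1.49$ and $c_V (1+z/2)/\rho^2 = 1.72$. A negative $\al$ then implies $\al^2 \leq 0.52$, nine standard deviations below Eq.~(\ref{ec:D}).

\section{Limits}

We use the narrow width approximation and assume a SM $W \ell \nu$ vertex and no absorptive parts. Anomalous contributions are evaluated at the tree level. The measurements in Eqs.~(\ref{ec:F}) and (\ref{ec:D}) are taken as published, and treated as Gaussian and independent. Our essential hypothesis, which is not needed in Ref.~\cite{ATLAS3}, is that the spin correlation in $t \bar t$ production is the SM one. Nothing is assumed about the size of $V_L$, about the vertex away from the mass shell, or about new contributions to single top production.

Since $F_+ \geq 0$, the excess of $\chi^2$ over its minimum is $\Delta \chi^2 = n_-^2 + n_+^2 + n_D^2$, with non-negative pulls given by
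\begin{align}
& n_- = \frac{|F_- - 0.3088|}{0.0083} \,, \quad n_D = \frac{|\al^2 - 0.97|}{0.05} \,, \notag \\
& n_+^2 = \frac{F_+ (F_+ + 0.0158)}{0.0062^2} \,.
\end{align}
(The three can vanish together, for $\tgl = y \tVr$ and suitable $\tVr$, $\tgr$.) We bound each coupling over the whole region $\Delta \chi^2 \leq 1.96^2$, so that our intervals contain the 95\% CL profile likelihood ones. No numerical scan is needed.

In this region the following linear bounds hold,
\begin{align}
1 - \al & \leq 0.0152 + 0.0261 \, n_D \leq 0.0664 \,, \notag \\
|\tVr|^2 & \leq 0.0161 + 0.0276 \, n_D \,, \notag \\
F_+ & \leq 0.0034 \, n_+ \,, \qquad \sqrt{F_+/2} \leq 0.035 \, n_+ \,, \notag \\
K & \geq 0.686 - 0.016 \, n_- - 0.0066 \, n_+ \,.
\label{ec:lin}
\end{align}
The first and third are chords, between $n = 0$ and $n = 1.96$, of the convex functions $1 - (0.97 - 0.05 \, n_D)^{1/2}$ and $F_+(n_+)$. The second follows from the sum rule, the fourth from $0.0158 \, F_+ \leq 0.0062^2 n_+^2$, and the last from the definition of $K$. We will repeatedly use that $\sum a_i n_i \leq 1.96 \, (\sum a_i^2)^{1/2}$.

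It is convenient to introduce the ratios $r_V = \tVr/\tVl$, $r_L = \tgl/\tVl$ and $r_R = \tgr/\tVl$. Inverting Eqs.~(\ref{ec:tilde}),
\begin{align}
& \frac{V_R}{V_L} = \frac{r_V - d \, r_R}{1 - d \, r_L} \,, \qquad \frac{g_L}{V_L} = \frac{r_L - d}{1 - d \, r_L} \,, \notag \\
& \frac{g_R}{V_L} = \frac{r_R - d \, r_V}{1 - d \, r_L} \,.
\label{ec:ratios}
\end{align}

We start with the moduli. Eqs.~(\ref{ec:lin}) give $K - |\tVr|^2 \geq 0.6699 - 1.96 \times 0.0326$, and then from Eq.~(\ref{ec:K})
\begin{equation}
|\tVl|^2 \geq 0.606 + |\tgl|^2 \,.
\label{ec:VL}
\end{equation}
Dividing the sum rule by $|\tVl|^2$ we get $c_V |r_V|^2 + c_g |r_R|^2 \leq 0.1096$, which implies
\begin{equation}
|r_V| + d |r_R| \leq 0.341 \,, \quad |r_R| + d |r_V| \leq 0.295 \,.
\label{ec:rV}
\end{equation}
Next, we insert the elementary inequality $|\tVr| \leq 1/8 + 2 |\tVr|^2$ in Eq.~(\ref{ec:gl}),
\begin{equation}
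|\tgl| \leq 0.0734 + 0.0258 \, n_D + 0.035 \, n_+ \leq 0.159 \,.
\end{equation}
With Eq.~(\ref{ec:VL}) this yields $|r_L| \leq 0.200$. Eqs.~(\ref{ec:ratios}) now give, to two decimals,
\begin{equation}
\left| \frac{V_R}{V_L} \right| \leq 0.34 \,, \quad
\left| \frac{g_L}{V_L} \right| \leq 0.22 \,, \quad
\left| \frac{g_R}{V_L} \right| \leq 0.30 \,.
\label{ec:mod}
\end{equation}
They also show that $g_R/V_L$ differs from $r_R$ by at most $d \, |r_V - r_R r_L|/|1 - d \, r_L| \leq 0.0067$.

The real part of $g_R$ is much better constrained. Let
\begin{equation}
\tau = \frac{A_{--}}{\sqrt 2 A_{0-}} = \frac{y - r_R}{1 - y \, r_R} \,,
\end{equation}
so that
\begin{equation}
|\tau|^2 = \frac{F_-}{2 \, (1 - F_- - F_+ - |A_{0+}|^2)} \,.
\label{ec:tau}
\end{equation}
The second of Eqs.~(\ref{ec:inv}), together with $|a+b|^2 \leq 1.1 |a|^2 + 11 |b|^2$, gives $|A_{0+}|^2 \leq 0.674 |\tVr|^2 + 1.2 F_+$. Therefore
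\begin{align}
& 3 F_- + F_+ + |A_{0+}|^2 \leq 0.93726 + 0.0249 \, n_- \notag \\
& \qquad + 0.0075 \, n_+ + 0.01861 \, n_D < 1 \,,
\end{align}
which is the condition $|\tau| < 1/2$. This disc corresponds to a disc in the $r_R$ plane whose leftmost point is the image of $\tau = 1/2$, hence
\begin{equation}
\RE r_R \geq \frac{y - 1/2}{1 - y/2} > -0.0437 \,.
\label{ec:low}
\end{equation}
On the other side, $F_- \geq 0.2925$ and Eq.~(\ref{ec:tau}) imply $|\tau|^2 \geq 0.2067$. Expanding $|y - r_R|^2 \geq 0.2067 \, |1 - y \, r_R|^2$,
\begin{equation}
\RE r_R \leq 0.0149 + 1.291 \, |r_R|^2 \,.
\label{ec:up}
\end{equation}
With Eq.~(\ref{ec:rV}), this gives $\RE r_R \leq 0.128$.

The upper limit improves if we add to the $\chi^2$ the profile likelihood for $\IM g_R/V_L$ of Ref.~\cite{ATLAS3}, which is also independent of the production mechanism. Its 95\% CL interval is $[-0.07,0.06]$. The new term is minimised together with the other three, so all the above bounds still hold, and in addition $|\IM r_R| \leq 0.077$. Eq.~(\ref{ec:up}) then requires either $\RE r_R \leq 0.0233$ or $\RE r_R > 0.75$, and the second possibility contradicts Eq.~(\ref{ec:rV}). We conclude that
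\begin{equation}
-0.05 \leq \RE \frac{g_R}{V_L} \leq 0.03 \,.
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
\hline \hline
& Ref.~\cite{ATLAS3} & $F_\pm$, $D$ & $F_\pm$, $D$, $\IM g_R$ \\
\hline
$|V_R/V_L|$ & $0.37$ & $0.34$ & $0.34$ \\
$|g_L/V_L|$ & $0.29$ & $0.22$ & $0.22$ \\
$\RE g_R/V_L$ & $[-0.12,0.17]$ & $[-0.05,0.13]$ & $[-0.05,0.03]$ \\
$\IM g_R/V_L$ & $[-0.07,0.06]$ & $[-0.30,0.30]$ & input \\
\hline \hline
\end{tabular}
\caption{95\% CL limits on the on-shell vertex, with all couplings complex and free, and no model for single top production.}
\label{tab:lim}
\end{center}
\end{table}

We collect these results in Table~\ref{tab:lim}. The interval for $\RE g_R$ is 3.6 times narrower than the previous one, and the limit on $g_L$ is reduced by one quarter. The gain for $V_R$ is modest, and it is sensitive to the prediction for $D$: lowering the central value in Eq.~(\ref{ec:D}) by $0.01$ raises this limit by $0.015$. Little has been lost in our inequalities, since the point $r_V = 0.33$, $r_L = y \, r_V$, $r_R = -0.027$ has $\Delta \chi^2 = 3.8$ and $V_R/V_L = 0.33$.

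The complementarity of the observables is worth noting. The helicity fractions alone allow any value of $r_V$, because $r_L = y \, r_V$ sets $F_+ = 0$ and $r_R$ can then be adjusted to reproduce $F_-$. The spin correlation alone says nothing about $r_L$. It does, however, dispose of the large $g_R$ solution that was only partially removed in Ref.~\cite{ACO}. That solution has $\tau = -y$ and $r_R = 0.77$, for which $\al = -0.26$, some 18 standard deviations away from Eq.~(\ref{ec:D}).

The published value of $D$ is corrected for acceptance assuming SM decays, and a full assessment of this point needs a detector simulation. The dependence on the lepton energy, which is proportional to $1 - \rho u$ in the top rest frame, can nevertheless be examined. For SM helicity fractions and small $m_b$ one has $W \propto u (1-\rho u)$. The $|\tVr|^2$ term in $W_\downarrow/W$ is then proportional to $(1-u)^2/(1-\rho u)^2$, which grows with the lepton energy. An efficiency that also grows with this energy thus enhances the sensitivity to $V_R$, and ignoring it is conservative.

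We finally estimate what the semileptonic channel could add. Here the argument is only approximate, and it is not used in Table~\ref{tab:lim}. CMS has measured the correlation coefficients $C_{nn} = 0.330 \pm 0.010$, $C_{kk} = 0.305 \pm 0.020$ and $C_{rr} = 0.028 \pm 0.017$~\cite{CMSlj}, for which the predictions are $0.326$, $0.331$ and $0.071$~\cite{BHS}. Neglecting correlations, they correspond to a common scale factor of $0.986 \pm 0.027$.

Suppose that the hadronic analyser is the down-type quark with a fixed probability $w \geq 1/2$, and the up-type quark otherwise. Its analysing power is then $\kappa = w \al + (1-w) \alpha_\nu$. For a top spin along the neutrino momentum $\Lambda'$ vanishes, and the steps leading to Eq.~(\ref{ec:sum}) give
\begin{equation}
1 + \alpha_\nu = c_V |\tVl|^2 + c_g |\tgl|^2 \,,
\end{equation}
so that $\alpha_\nu = -0.339$ in the SM. The difference $\kappa/\kappa_\text{SM} - \al$ has the sign of $\alpha_\nu + 0.339 \, \al$. Along the flat direction, Eq.~(\ref{ec:K}) shows that this quantity is $-0.79 |\tVr|^2$ at leading order. The hadronic analyser is therefore degraded at least as much as the lepton, which suggests identifying the scale factor with $\al^2$. Averaging with Eq.~(\ref{ec:D}) and allowing for a further theoretical uncertainty of $0.02$ gives $\al^2 = 0.982 \pm 0.031$. The same steps as above would then lead to $|V_R/V_L| \lesssim 0.26$ and $|g_L/V_L| \lesssim 0.19$. Confirming these figures requires the response of the actual reconstruction.

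\section{Conclusions}

We have shown that the $t \bar t$ spin correlation and the $W$ helicity fractions suffice to bound all the anomalous couplings of a general complex $Wtb$ vertex, relative to $V_L$. The reason is that $1-\al$ is a sum of two squares for any value of the $b$ mass. With published data, the resulting limits on $V_R$, $g_L$ and $\RE g_R$ are, to our knowledge, the strongest that hold for arbitrary form factors and arbitrary new physics in single top production. They are similar in size to those of Ref.~\cite{Deliot}, which required the single top cross sections.

They are not the strongest limits under more restrictive hypotheses. The dimension-six fits of Refs.~\cite{ATLAS4,CMSEFT} reach about $0.1$ for $V_R$ and $0.02$ for $g_R$, and $b \to s \gamma$ is far more constraining when $V_R$ or $g_L$ is considered alone~\cite{GM}. Our limit on $V_R$ scales approximately as $0.87 \, (1-\al^2)^{1/2}$, and it rests on a measurement that uses only the 2016 data. A determination of $D/D_\text{SM}$ at the $0.7\%$ level, which also calls for progress on the theory side, would bring it to $0.1$. We encourage ATLAS and CMS to fit the spin correlation and the helicity fractions jointly, in order to test the decay vertex independently of single top production.

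\end{document}
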